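\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{scholium}[theorem]{Scholium}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Collapsing to Heegaard position]{Collapsing $3$-manifolds in $\R^4$ to Heegaard position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Agol and Freedman: a closed $3$-manifold smoothly embedded in $S^3\times\R$ with only one local maximum is isotopic to one whose regular levels are all Heegaard surfaces. One side of the embedding is collapsed and expanded in a product cell structure until its slices agree with a fixed handlebody, except at finitely many moments. Each such moment is then traded for a stabilization and a destabilization. Neither Cerf theory nor the handle addition lemma is needed.
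\end{abstract}

\maketitle

\section{Introduction}
All manifolds and isotopies are smooth, and corners are rounded without comment. A closed $3$-manifold in $S^3\times\R$ can be studied through the surfaces in which it meets the levels $S^3\times\{t\}$. This is how Scharlemann \cite{Sch} treats the Schoenflies conjecture in low genus. One difficulty is that these surfaces may be disconnected or knotted. Agol and Freedman \cite{AF} found a hypothesis under which both defects can be removed, and used the resulting normal form to relate embeddings to the Goeritz group. We give a shorter and more elementary proof of their theorem. The \emph{height} is the $\R$-coordinate, and $S^3=\R^3\cup\{\infty\}$.

\begin{maintheorem}[Agol--Freedman]
Let $e:M\hookrightarrow S^3\times\R$ be an embedding of a closed $3$-manifold whose height function is Morse and has exactly one local maximum. Then $e$ is isotopic to a \emph{Heegaard} embedding $f$: the height function of $f$ is Morse, its critical values are distinct and ordered by index, and $f(M)$ cuts every regular level that it meets into two handlebodies. If $e(M)\subset\R^3\times\R$, the isotopy can be kept in $\R^3\times\R$.
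\end{maintheorem}

\noindent\emph{Remark.} The proof in \cite{AF}, the only earlier one known to us, repairs the levels one critical point at a time. Here a single Heegaard surface is chosen in advance, around the $1$-skeleton of a triangulation adapted to all the levels, and $M$ is pushed towards it. Apart from routine handle theory and smooth triangulation, we quote only Whitehead's theorem that a triangulated ball becomes collapsible after subdivision.

Section 2 flattens the embedding into a staircase. Section 3 contains the main step, an explicit sequence of collapses and expansions of the staircase. Section 4 completes the proof of Theorem \ref{main}, and Section 5 compares it with earlier work.

\section{Staircase position}
A \emph{region} is a closed subset $X\subset S^3\times\R$ which is a $4$-manifold with compact boundary. Its \emph{slice} at height $t$ is $\{x\in S^3: (x,t)\in X\}$. As in the critical level embeddings of Kearton and Lickorish \cite{KL} (see also \cite[\S4]{Sch}), we allow $\partial X$ to have horizontal pieces.

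Suppose that $R\times\{c\}$ is such a piece, joined to the rest of $\partial X$ by vertical walls, some arriving from below and the others leaving upward. To \emph{tilt} it is to replace it by the graph of a function $\phi:R\to[c-\epsilon,c+\epsilon]$ equal to $c-\epsilon$ along the former walls and to $c+\epsilon$ along the latter. Linear interpolation between $c$ and $\phi$ shows that tilting, and its inverse \emph{flattening}, are isotopies. The critical points and levels of the height on the graph are those of $\phi$. Thus any handle decomposition of $R$, relative to the lower walls, can be realized by critical points. In the same way, if the slice changes by passing a single $i$-handle from one side to the other, tilting produces a single critical point, of index $i$.

\medskip
\noindent{\bf Definition.} Let $P_0,\dots,P_n$ be compact $3$-dimensional submanifolds of $S^3$, with $P_0=\emptyset$ or $S^3$, such that of any two consecutive terms one lies in the interior of the other. Their \emph{staircase} is the region
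\[
K=\bigl(P_0\times(-\infty,0]\bigr)\cup\bigcup_{j=0}^n\bigl(P_j\times I_j\bigr),\qquad I_j=[j,j+1].
\]
Isotopies of the $P_j$ that preserve the nesting induce isotopies of $K$.

\medskip
Let $e$ be as in Theorem \ref{main}, and identify $M$ with its image. Every component of $M$ contains a local maximum, so $M$ is connected and divides $S^3\times\R$ into two regions. Let $A$ be the one whose slices are empty for large $t$. It suffices to isotope $A$.

\begin{lemma}\label{stair}
$A$ is isotopic to a staircase $K$ such that:
\begin{enumerate}
\item[(a)] for $1\le j\le n$, every component of $P_{j-1}$ meets $P_j$, and every component of $S^3\setminus P_{j-1}$ meets $S^3\setminus P_j$;
\item[(b)] $P_n$ is a ball, and the surfaces $\partial P_j$, $j<n$, lie in general position in its interior.
\end{enumerate}
\end{lemma}

\begin{proof}
Perturb $e$ to make its critical values distinct, and reparametrize $\R$ so that they are $1,\dots,n$. Choose a vector field $\xi$ with $dt(\xi)=1$, equal to $\partial_t$ outside a compact set, with the following behavior along $M$. In each slab $|t-j|<\frac14$ it is transverse to $M$ and points into the side lying just above the critical point. Elsewhere it is tangent to $M$. These conditions are convex, and they can be met locally, because at a regular point of the height there are horizontal vectors transverse to $M$. So $\xi$ exists. Its flow defines a level-preserving diffeomorphism, isotopic to the identity, after which we may assume that $\xi=\partial_t$.

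Now $M$ is vertical outside the slabs. Call the successive slices of $A$ there $P_0,\dots,P_{n-1},\emptyset$. In the $j$th slab, vertical lines cross $M$ in one direction only, hence at most once. So the slices below and above the slab are nested, and within the slab $M$ is the graph of a function $\phi_j$ on the part of $S^3$ that changes sides. Flattening these graphs gives the staircase of $P_0,\dots,P_{n-1}$.

If a whole component $Z$ of $P_{j-1}$ or of $S^3\setminus P_{j-1}$ changed sides, then $\phi_j$ would be defined on $\overline Z$ and lowest along $\partial\overline Z$, so it would have a local maximum in the interior. This proves (a) for $j<n$.

The only critical point of $\phi_n$ is the maximum, so its domain $P_{n-1}$ is a ball. Choose a point outside $P_{n-1}$ and on no $\partial P_j$, and let $P_n$ be the complement of a small open ball about it. The $4$-ball $P_n\times I_n$ meets the staircase in a $3$-ball in their boundaries, so adding it is an isotopy. Condition (a) holds for $j=n$ because $P_{n-1}\subset P_n$ and $S^3\setminus P_{n-1}$ is connected. A small perturbation of the surfaces gives (b).
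\end{proof}

\section{Collapsing towards one Heegaard surface}
Choose a smooth triangulation of the ball $P_n$ in which every $\partial P_j$ is a subcomplex. (Triangulate the double curves, then the surfaces, then the rest; see \cite{Mu} for smooth triangulations.) This makes $P_n$ a PL ball. By Whitehead \cite[Theorem 7]{Wh} (see also \cite{AB}), \emph{every triangulation of a PL ball has a subdivision that collapses simplicially to a vertex}. Pass to such a subdivision, and add the closure of $S^3\setminus P_n$ as one more $3$-cell. We obtain a cell structure on $S^3$ in which every $P_j$ is a subcomplex. Its $1$-skeleton $\Gamma$ lies in $P_n$.

Give $\R$ the cell structure with vertex set $\mathbb Z$, and $S^3\times\R$ the product structure. Thicken the cells of $S^3$ and of $\R$ to handles in the usual way, and use the products of these handles for $S^3\times\R$. For a subcomplex $X$ of $S^3$ or of $S^3\times\R$, let $N(X)$ be the union of the handles of its cells. Since $N(P_j)$ is $P_j$ with a collar added, $N(K)$ is isotopic to $K$.

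An \emph{elementary collapse} removes a cell together with a free face, that is, a codimension one face lying in no other cell. An \emph{expansion} is its inverse. The two corresponding handles cancel, so these moves change $\partial N(X)$ across a product cobordism \cite[Theorem 5.4]{Mi}. Hence they change $N(X)$ by an isotopy.

The handlebodies $V=N(\Gamma)$ and $W=\overline{S^3\setminus V}$ meet in a Heegaard surface $\Sigma$. Recall that a \emph{stabilization} of a Heegaard splitting transfers a tube about a boundary parallel arc in one handlebody to the other. The result is the connected sum with the genus one splitting of $S^3$, whichever side contained the arc. Call a splitting \emph{standard} if it is obtained from a $2$-sphere by stabilizations.

\begin{lemma}\label{standard}
The splitting $V\cup_\Sigma W$ is standard.
\end{lemma}

\begin{proof}
Build $P_n$ from a vertex by expansions, and follow the $1$-skeleton as it grows to $\Gamma$. Adding a triangle with a tetrahedron does not affect it. Adding a vertex with an edge changes its neighborhood by an isotopy. When an edge is added with a triangle, the triangle shows that this edge is boundary parallel in the exterior of the previous $1$-skeleton, so the effect is a stabilization.
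\end{proof}

\begin{lemma}\label{collapse}
Elementary collapses and expansions take $K$ to a complex $L$ obtained from
\[
L_0=\bigl(P_0\times(-\infty,0]\bigr)\cup\bigl(\Gamma\times[0,n+1]\bigr)
\]
by adding some triangles $\sigma\times\{j\}$ and deleting the interiors of some squares $\gamma\times I_j$. Here $\sigma$ is a triangle of $S^3$, $\gamma$ is an edge, and $1\le j\le n$.
\end{lemma}

\begin{proof}
Put $P_{-1}=P_0$. For a cell $c$ of $S^3$ and $0\le j\le n$, the complex $K$ contains $c\times I_j$ exactly when $c\subset P_j$, and $c\times\{j\}$ exactly when $c\subset P_{j-1}\cup P_j$. We make two passes, each from the top down.

\medskip
\noindent\emph{Collapses.} For $j=n,n-1,\dots,0$ perform the two steps below. At the start of stage $j$ the following holds, as it does for $j=n$: no cell $c\times I_{j+1}$ with $\dim c\ge2$ is present, the $3$-cells at level $j+1$ are exactly those of $P_j$, and every triangle of $P_j$ is present at that level.

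\smallskip
(C1) \emph{For each $3$-cell $c$ of $P_j$, and then each triangle $c$ of $P_j$, remove $c\times I_j$ with its top face $c\times\{j+1\}$.} That face is free by the statement just made.

\smallskip
(C2) \emph{For each $3$-cell $\tau$ of $P_j$ not in $P_{j-1}$, remove $\tau\times\{j\}$ with a face $\sigma\times\{j\}$, where $\sigma\not\subset P_{j-1}$.} By (a), some chain of $3$-cells outside $P_{j-1}$, consecutive ones sharing a triangle, leads from $\tau$ to a $3$-cell outside $P_j$. Treat the cells $\tau$ in order of increasing length of a shortest such chain, and let $\sigma$ be the first triangle that this chain crosses. Then $\sigma\not\subset P_{j-1}$, so $\sigma\times I_{j-1}$ is absent. The cell $\sigma\times I_j$ was removed in (C1). The $3$-cell on the other side of $\sigma$ at level $j$ was either never present or has already been removed. So $\sigma\times\{j\}$ is free.

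\smallskip
This establishes the statement for the next stage. After stage $0$ there remain $P_0\times(-\infty,0]$, all of $K\cap(\Gamma\times\R)$, and some triangles $\sigma\times\{j\}$ with $1\le j\le n$.

\medskip
\noindent\emph{Expansions.} The complex contains $\Gamma\times I_n$, because $\Gamma\subset P_n$. For $j=n-1,\dots,0$, assume that $\Gamma\times\{j+1\}$ is present and perform the two steps below.

\smallskip
(E1) \emph{For each vertex $v$ of $P_{j-1}$ not in $P_j$, add $v\times I_j$ with a square $\gamma\times I_j$.} By (a), some edge path in $P_{j-1}$ leads from $v$ to $P_j$. Treat the vertices $v$ in order of increasing length of a shortest such path, and let $\gamma$ be its first edge. The top of the square is present by assumption, and the bottom because $\gamma\subset P_{j-1}$. The other vertical side is present because the other end of $\gamma$ lies in $P_j$ or has already been treated. So this is an expansion.

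\smallskip
(E2) \emph{For each vertex $c$, and then each edge $c$, not contained in $P_{j-1}\cup P_j$, add $c\times I_j$ with its bottom face $c\times\{j\}$.} The top face is present. By the time the edges are reached, so is $v\times I_j$ for every vertex $v$. So these are expansions too.

\smallskip
Now $\Gamma\times\{j\}$ is present, and the induction continues. The only cells of $\Gamma\times I_j$ still missing are squares $\gamma\times I_j$ with $\gamma$ in $P_{j-1}$ but not in $P_j$. There are none for $j=0$.
\end{proof}

\noindent{\bf Definition.} Suppose that the slices of a region equal $V$ over some range of heights, and let $D$ be a properly embedded disk in $V$ or in $W$. To insert a \emph{flash} of $D$ is to transfer a thickening $D\times[-1,1]$ to the other side of $\Sigma$ for a short interval of heights, and then return it.

\begin{prop}\label{flash}
$A$ is isotopic to the region obtained from
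\[
A_0=\bigl(P_0\times(-\infty,0]\bigr)\cup\bigl(V\times[0,n+1]\bigr)
\]
by inserting finitely many flashes, during disjoint intervals in $(0,n+1)$.
\end{prop}

\begin{proof}
By Lemmas \ref{stair} and \ref{collapse}, $A$ is isotopic to $N(L)$. Up to a small shift of its horizontal pieces, $N(L_0)$ is $A_0$. Adding the triangle $\sigma\times\{j\}$ adds a neighborhood of the disk $(\sigma\cap W)\times\{j\}$. Deleting the square $\gamma\times I_j$ removes a neighborhood of $D\times\{j+\frac12\}$, where $D\subset V$ is the cocore of the $1$-handle about $\gamma$. These horizontal disks are disjoint. Move them slightly to distinct heights, and make their neighborhoods thin.
\end{proof}

\section{Proof of Theorem \ref{main}}
\noindent{\bf Definition} \cite[\S4]{AF}. An embedding of a closed connected $3$-manifold in $S^3\times\R$ is \emph{Heegaard} if:
\begin{enumerate}
\item its height function is Morse, with distinct critical values, and critical points of larger index are higher;
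\item each nonempty regular level surface is a Heegaard surface of $S^3$.
\end{enumerate}

\begin{theorem}\label{main}
Let $e:M\hookrightarrow S^3\times\R$ be an embedding of a closed $3$-manifold whose height function is Morse and has exactly one local maximum. Then $e$ is isotopic to a Heegaard embedding. If $e(M)\subset\R^3\times\R$, the isotopy can be kept in $\R^3\times\R$.
\end{theorem}

\begin{proof}
Put $A$ in the form given by Proposition \ref{flash}. The boundary of $A_0$ consists of $\Sigma\times[0,n+1]$ and two horizontal caps. The top cap is a copy of $V$, and the bottom cap is a copy of $V$ or $W$.

\medskip
\noindent\emph{The caps.} The splitting is standard by Lemma \ref{standard}, and a stabilization may be made on either side. So each of $V$ and $W$ can be built from one $0$-handle by adding $1$-handles, in such a way that the boundary is a Heegaard surface at every step. Tilt the bottom cap according to such a decomposition, and the top cap according to one turned upside down. This produces critical points of indices $0,1,\dots,1$ at the bottom and $2,\dots,2,3$ at the top, with Heegaard levels between them.

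\medskip
\noindent\emph{The flashes.} Let $D_1,\dots,D_k$ be the disks, in order of height. Since they occur at different heights, we may perturb them independently and assume that their boundaries are pairwise transverse in $\Sigma$. Choose points $p_i\in\partial D_i$, each on only one disk, and disjoint small balls $B_i$ about them, with $B_i$ missing $D_j$ for $j\ne i$. Choose a neighborhood $U_i$ of $D_i\cup B_i$ that misses $B_j$ for $j\neq i$. Make the flashes thin compared with these choices.

Consider the $i$th flash. Say $D_i\subset W$; otherwise exchange the names $V$ and $W$. First $H_i=D_i\times[-1,1]$ is attached to $V$ as a $2$-handle. Then it is given back, which amounts to drilling its cocore arc out of $V\cup H_i$. Slide this arc, properly in $V\cup H_i$, across $D_i$ to $p_i$ and a little further into $V$. It becomes a short arc $\alpha_i\subset V\cap B_i$ passing underneath the annulus $\partial D_i\times[-1,1]$. Thus $\alpha_i$ \emph{misses $H_i$ and is parallel into $\Sigma$ within $B_i$}.

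Extend the slide to an isotopy $\psi_s$ of $S^3$, $0\le s\le1$, supported in $U_i$ and preserving $V\cup H_i$. Apply $\psi_{\lambda(t)}$ in the level $t$, where $\lambda$ is a bump function equal to $1$ at the height of the drilling and supported near that height. This changes $A$ by an isotopy, after which the flash consists of three events:
\begin{enumerate}
\item[(i)] $H_i$ is attached (index $2$);
\item[(ii)] $\alpha_i$ is drilled out (index $1$);
\item[(iii)] an isotopy of the slice, supported in $U_i$, restores $V$.
\end{enumerate}
Now lower event (ii) vertically, to a height above the bottom cap and below all the flashes. Nothing obstructs this: a thin tube about $\alpha_i$ misses $H_i$, and it lies in $B_i$, where the earlier flashes do nothing. Do this for $i=1,\dots,k$, using distinct heights.

\medskip
\noindent\emph{The levels.} The arcs $\alpha_i$ are boundary parallel within disjoint balls, so drilling out any subset of them gives a Heegaard surface. Going up from the bottom cap, we first see $\Sigma$ stabilized along these arcs one at a time, by $k$ events of index $1$. Then the handles $H_1,\dots,H_k$ are transferred, by $k$ events of index $2$. Since $U_i$ misses $B_j$ for $j>i$, the isotopy (iii) carries the level surface just above $H_i$ to $\Sigma$ stabilized along $\alpha_{i+1},\dots,\alpha_k$. After $H_k$ we are back at $\Sigma$ and reach the top cap.

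Tilt each of these $2k$ handles. The height function is now Morse, with critical points of indices $0,1,\dots,1,2,\dots,2,3$ in that order at distinct heights, and every nonempty regular level is a Heegaard surface. Composing $e$ with the isotopies used gives the required embedding.

\medskip
Finally, suppose that $e(M)$ misses the line $\{\infty\}\times\R$. In Lemma \ref{stair} take $\xi=\partial_t$ near this line, so that no slice of $A$ contains $\infty$, and center the ball omitted from $P_n$ at $\infty$. All later moves take place near $P_n\times\R$, so $M$ never meets the line.
\end{proof}

\noindent\emph{Remark.} The hypothesis on local maxima enters through condition (a), which supplies the chains in (C2) and the paths in (E1). Local minima need no separate treatment, because both passes run downward. The hypothesis cannot be dropped: a Heegaard embedding has only one local maximum, and \cite[\S2]{AF} gives embeddings that are not isotopic to any with that property.

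\medskip
The treatment of the caps and flashes used nothing about $\Sigma$ except that it is standard. So it also gives the following.

\begin{scholium}
Let $V\cup_\Sigma W$ be any standard splitting of $S^3$, of genus $g$. Insert flashes of any $k$ disks into $V\times[0,1]$, at different heights. The boundary of the resulting region is isotopic to a Heegaard embedding whose middle level has genus $g+k$.\qed
\end{scholium}

\section{Relation to earlier work}
The idea that canceling pairs of critical points, of indices $1$ and $2$, can make the levels Heegaard without changing the isotopy class is due to Agol and Freedman. They order the critical points and then drill auxiliary arcs, working up from the bottom and down from the top. To pass a knotted handle, and to match the two families of arcs in the middle, they prove an interpolation lemma for arc systems \cite[Lemma 4.3]{AF}. Its proof simplifies a Cerf diagram and then makes the disks recording the handle slides disjoint. To cancel the arcs they prove a boundary parallelism lemma \cite[Lemma 4.2]{AF}, for which they refer to Frohman and use Jaco's handle addition lemma.

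Lemma \ref{collapse} removes the need for both. One triangulation serves all the levels, so there is nothing to match. Each cell is added or removed together with the cell that cancels it, so there are no canceling disks to find. The Reidemeister--Singer theorem and Waldhausen's classification of the splittings of $S^3$ are not used either, since $\Sigma$ is standard by construction.

The individual tools are classical. Flat handles, and the link between collapsing and handle cancellation, are as in \cite{KL}. A different flattened form, credited to Eaton and Edwards, is derived from the theorem in \cite[Theorem 4.5]{AF}. The splitting defined by a $1$-skeleton and the vertical collapse of a product are textbook constructions. Lowering a critical point of index $1$ past one of index $2$ is the usual rearrangement of ambient Morse theory \cite[Appendix]{AF2}. The contribution here is the reduction to flashes in Lemma \ref{collapse} and Proposition \ref{flash}, together with the observation that after this reduction the rearrangement leaves every level Heegaard.

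\end{document}
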